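# ChainSplice: Determining the Exact Clique Capacity of Quantum Annealer Topologies

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum Annealers (QAs) can execute a workload only after its graph has been embedded in the hardware graph. The recent ChainForge study measured how many logical variables current embedders fit on a QA. Such measurements do not show how many the topology can hold. Even for fully connected workloads on defect-free hardware, the known lower and upper bounds differ for both Pegasus and Zephyr.

We present *ChainSplice*, an explicit embedding that closes this gap. The largest clique in Pegasus $P_M$ is exactly $K_{12M-3}$ for $M\ge8$, and the largest in Zephyr $Z_m$ is exactly $K_{16m+9}$ for $m\ge4$. The treewidths are therefore exactly $12M-4$ and $16m+8$. At commercial sizes, clique capacity rises from 185 to **189** on $P_{16}$ and from 193 to **201** on $Z_{12}$, and no embedder can do better. We also determine the capacity for dense random workloads to second order. On hardware with $N$ rows of qubits, it is $N+(2+\sqrt2+o(1))\log_{1/(1-p)}N$ at edge density $p$. All results are proved, and we report no experiments.

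## 1. Introduction

A QA couples each physical qubit to only a few others. A logical variable is therefore represented by a connected *chain* of qubits, and the number of variables that fit is far below the qubit count.

Jayathilake et al. quantified this loss in ChainForge [1]. On a Pegasus processor, their largest embedded clique had 177 variables, and their heuristic embeddings of highly connected random graphs stopped below that size. They concluded that measured capacity reflects both the topology and the embedder. Separating the two requires the true capacity of the topology.

That quantity has been open for the most basic workload. The report that introduced Pegasus places its clique capacity between $12M-10$ and $12M-3$ [2]. The corresponding range for Zephyr is $16m+1$ to $16m+9$ [3].

We show that the upper ends of both ranges are attained (Table 1). Our construction, *ChainSplice*, cuts a few interior lines of qubits and splices the pieces onto chains that run along the edge of the processor.

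**Table 1. Clique capacity of defect-free topologies.**

| Topology | Largest earlier embedding known to us | Earlier upper bound | This work (exact) |
|---|---|---|---|
| $P_M$, $M\ge8$ | $12M-10$ [2] | $12M-3$ | $12M-3$ |
| $P_{16}$ | 182 explicit [2], 185 heuristic [4] | 189 | **189** |
| $Z_m$, $m\ge4$ | $16m+1$ [3] | $16m+9$ | $16m+9$ |
| $Z_{12}$ | 193 [3] | 201 | **201** |

Our contributions are as follows.

- We determine the exact clique capacity and treewidth of Pegasus and Zephyr (Theorem 1).
- We give an optimal embedding that requires no search. It consists of one small table of lines and an arbitrary pairing of the remaining lines.
- We determine, to second order, the capacity for dense Erdős–Rényi and random regular workloads (Theorem 2 and Corollary 3).

## 2. Background and Motivation

### 2.1 Embedding and Graph Width

An *embedding* of a graph $G$ in a hardware graph $H$ assigns disjoint connected chains to the vertices of $G$, so that adjacent vertices receive chains joined by a coupler [5]. Equivalently, $G$ is a minor of $H$. Two chains *touch* if a coupler joins them.

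A *tree decomposition* of a graph is a tree of vertex sets, called bags. Every edge lies in some bag, and the bags containing any given vertex form a nonempty subtree. The treewidth $\mathrm{tw}$ is the least possible size of the largest bag, minus one. The pathwidth $\mathrm{pw}$ is defined in the same way with the tree restricted to a path. Neither width increases under taking minors, and $\mathrm{tw}(K_n)=n-1$ [6].

### 2.2 The Processor Boundary: A Bottleneck for Cliques

The qubits of a D-Wave processor form $N$ horizontal and $N$ vertical paths. If every row crosses every column, as in Chimera, then $K_{N+1}$ is easy to embed. One pairs rows with columns and splits a single pair into two chains [7].

Pegasus and Zephyr stagger their lines, so no row reaches both the left and the right edge. A column near an edge misses a constant fraction of all rows. Chains built on opposite edges then fail to touch.

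### 2.3 Goal of This Work

We ask whether staggering costs any capacity, and how far a dense workload with missing edges can exceed the clique limit.

## 3. Methodology

**Hardware Platform.** We describe both topologies in one model with parameters $\ell$, $q$ and $\beta$. There are $N$ rows and $N$ columns, collectively called *lines*. Each line has a *position* in $\{0,\dots,\ell q+\beta-1\}$ and an *offset* $o\in\{0,\dots,\beta\}$. A line consists of $q$ qubits, indexed by $z=0,\dots,q-1$. Qubit $z$ *covers* the positions
$$o+\ell z,\ \dots,\ o+\ell z+\ell-1 .$$

There are three kinds of coupler.

- *External* couplers join consecutive qubits of a line.
- An *internal* coupler joins a horizontal and a vertical qubit exactly when each covers the position of the other's line. We then say that they *cross*.
- Parallel lines come in partner pairs. *Odd* couplers join qubits of partner lines that cover a common position.

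*Pegasus* $P_M$ has $\ell=12$, $q=M-1$, $\beta=8$ and $N=12M-4$. There is one row and one column at each position, and the lines at positions $2i$ and $2i+1$ are partners. The offsets are:

| Position mod 12 | 10, 11, 0, 1 | 2, 3, 4, 5 | 6, 7, 8, 9 |
|---|---|---|---|
| Row offset | 4 | 0 | 8 |
| Column offset | 0 | 8 | 4 |

This is the main fabric defined in [2]. The qubit with coordinates $(u,w,k,z)$ there lies on the line at position $12w+k-2$, and the offsets are the shifts of [2] minus two.

*Zephyr* $Z_{m,t}$ has $\ell=2$, $q=m$, $\beta=1$ and $N=2t(2m+1)$. In each direction, every position holds $t$ partner pairs, each with one line of offset 0 and one of offset 1. The qubit with coordinates $(u,w,k,j,z)$ in [3] has position $w$ and offset $j$. The commercial family is $Z_m=Z_{m,4}$.

**Lines and Cuts.** Positions $\beta,\dots,\ell q-1$, and the lines at those positions, are *interior*. Each of the four sides has $\gamma$ remaining *boundary* lines, where $\gamma=8$ for Pegasus and $\gamma=2t$ for Zephyr. Left and top are the sides with low positions.

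A line $\lambda$ can be *cut* at an interior position $c>\beta$ if $c$ is congruent to its offset modulo $\ell$. The cut produces a *head* $\lambda^{<c}$ and a *tail* $\lambda^{\ge c}$. The definitions give three facts, which also hold with rows and columns exchanged.

- **(F1)** Every line covers all interior positions. In particular, every whole interior row crosses every whole interior column.
- **(F2)** An interior row of offset 0 crosses all left boundary columns. An interior row of offset $\beta$, or any tail of it, crosses all right boundary columns.
- **(F3)** The head $\lambda^{<c}$ covers all interior positions below $c$, and the tail covers the others. An external coupler joins the head to the tail.

**Benchmarks.** We study three of the workload families in [1]: cliques, Erdős–Rényi graphs $G(n,p)$, and random regular graphs.

**Figures of Merit.** The *capacity* for a family is the largest number of logical variables for which an embedding exists. We also bound the maximum chain length.

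## 4. Effective Device Capacity for Cliques

**Theorem 1.** *Let $H$ be $P_M$ with $M\ge8$, or $Z_{m,t}$ with $m\ge4$ and $t\ge2$. The largest clique that embeds in $H$ is $K_{N+1}$, and $\mathrm{tw}(H)=N$. The embedding can be chosen with chains of at most $2M+2$ qubits on Pegasus and $2m+1$ qubits on Zephyr.*

We first bound capacity from above. We then build an embedding that meets the bound.

### 4.1 The Capacity Ceiling

The treewidth bound below is due to [2], [3]. We include a proof because Section 5 needs the pathwidth version.

**Lemma 1.** *We have $\mathrm{tw}(H)\le N$ and $\mathrm{pw}(H)\le N+2$.*

*Proof.* Let $S_x$ be the set of horizontal qubits covering position $x$. It has at most one qubit per row. Pass from $S_x$ to $S_{x+1}$ one row at a time, adding the new qubit of that row, if any, before removing the old one. This gives a path of bags of size at most $N+1$. Every horizontal external coupler lies in a bag, and every horizontal odd coupler lies in some $S_x$.

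Now consider a pair of partner columns. All its horizontal neighbors lie in one set $S_x$. In Zephyr the partners share a position. In Pegasus $S_{2i}=S_{2i+1}$, because $\ell$ and all offsets are even.

List the qubits of the pair as $y_1,\dots,y_{2q}$, alternating between the two lines in order of increasing $z$. In Zephyr, start with the line of offset 0. Every coupler within the pair joins some $y_i$ to $y_{i+1}$ or $y_{i+2}$, and no coupler joins different pairs of columns. Put $Y_i=\{y_i,y_{i+1},y_{i+2}\}$, omitting indices above $2q$.

For pathwidth, insert the bags $S_x\cup Y_1,\dots,S_x\cup Y_{2q}$ after $S_x$, one pair of columns at a time. These bags have size at most $N+3$.

For treewidth, instead attach to $S_x$ a branch $T_{2q},\dots,T_1$, where $T_i$ consists of $Y_i$ and the horizontal neighbors of $y_1,\dots,y_i$. This is a valid tree decomposition, and $|T_{2q}|\le N+1$. The qubits $y_1,\dots,y_{2q-1}$ miss at least two rows. In Pegasus the pair misses eight rows, and in Zephyr only $y_{2q}$ covers position $2m$. Hence $|T_i|\le 3+(N-2)$ for $i<2q$. ∎

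### 4.2 Regular Chains

Call a chain *regular* if it is the union of a row part and a column part with the following properties:

- each part is a whole interior line or a head of one;
- the two parts cross;
- at least one part is whole.

A regular chain can give away the tail of one of its lines without losing contact with other regular chains.

**Lemma 2.** *Any two disjoint regular chains touch.*

*Proof.* If one has a whole row and the other a whole column, use (F1). Otherwise, by symmetry, both have whole rows. Take the chain whose row has the larger position, breaking a tie arbitrarily. Its column part covers that position, so by (F3) it also covers the position of the other row. That row is whole, so the two cross. ∎

### 4.3 Splicing the Boundary Lines

A *row gadget* puts all $2\gamma$ boundary columns to use. Name the left ones $\bar w_1,\dots,\bar w_\gamma$ and the right ones $\bar e_1,\dots,\bar e_\gamma$. The gadget also uses the following distinct interior lines:

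- rows $w_1,\dots,w_\gamma$ and $a_0,\dots,a_\gamma$, of offset 0;
- rows $e_1,\dots,e_\gamma$, $r$, and $b_1,\dots,b_\gamma$, of offset $\beta$;
- columns $\bar a_0,\dots,\bar a_\gamma$ and $\bar b_1,\dots,\bar b_\gamma$.

Each column $\bar a_i$ is cut at a position $c_i$, and each row $b_i$ is cut at a common position $g$. In inequalities, a line stands for its position. For all $1\le i,j\le\gamma$ we require:

- **(G1)** $e_j<c_0\le r<c_i\le\min(w_i,b_i)$;
- **(G2)** $a_0<c_0$ and $a_i<c_i$;
- **(G3)** $\bar b_i<g\le\bar a_i$.

The gadget forms $4\gamma+2$ disjoint chains:

$$
\begin{aligned}
E_i&=e_i\cup\bar e_i &&(1\le i\le\gamma),\\
W_i&=w_i\cup\bar w_i\cup\bar a_i^{\,\ge c_i}\cup b_i^{\ge g} &&(1\le i\le\gamma),\\
R&=r\cup\bar a_0^{\,\ge c_0},\\
A_i&=a_i\cup\bar a_i^{\,<c_i} &&(0\le i\le\gamma),\\
B_i&=b_i^{<g}\cup\bar b_i &&(1\le i\le\gamma).
\end{aligned}
$$

We call $E_i$, $W_i$ and $R$ *spine chains*, with *spines* $e_i$, $w_i$ and $r$. The chains $A_i$ and $B_i$ are donors. Their two tails carry $W_i$, which owns a left boundary column, across to the right boundary.

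A *column gadget* is the same object with rows and columns exchanged. A row gadget and a column gadget are *compatible* if they share no line and the cut $g$ of each exceeds the positions of all spines of the other.

**Lemma 3.** *If $H$ has a compatible pair of gadgets, then $K_{N+1}$ embeds in $H$.*

*Proof.* Together the gadgets use $(4\gamma+2)+(2\gamma+1)=6\gamma+3$ interior rows, and equally many interior columns. Pair the remaining $N-8\gamma-3$ interior rows arbitrarily with the remaining interior columns, and make each pair a chain. The number of chains is
$$2(4\gamma+2)+(N-8\gamma-3)=N+1 .$$
By symmetry, any claim about a single gadget needs checking only for the row gadget.

*Connectivity.* The leftover pairs are regular by (F1). The chains $A_i$ and $B_i$ are regular by (G2) and (G3). The chain $E_i$ is connected by (F2), and $R$ is connected because $c_0\le r$.

In $W_i$, the row $w_i$ crosses $\bar w_i$ by (F2). It crosses $\bar a_i^{\,\ge c_i}$ because $c_i\le w_i$. That tail crosses $b_i^{\ge g}$ because $c_i\le b_i$ and $g\le\bar a_i$.

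*Contacts.* Every chain is either regular or a spine chain, so four cases remain.

1. *Two regular chains.* They touch by Lemma 2.

2. *Spine chains of different gadgets.* Their spines cross by (F1).

3. *Two spine chains of the row gadget.*
   - $E_i$ touches $E_j$, because $e_i$ crosses $\bar e_j$.
   - $W_i$ touches $W_j$, because $w_i$ crosses $\bar w_j$.
   - $W_i$ touches $E_j$, because $b_i^{\ge g}$ crosses $\bar e_j$.
   - $R$ touches $E_j$, because $r$ crosses $\bar e_j$.
   - $R$ touches $W_j$, because $c_0<w_j$ and so $\bar a_0^{\,\ge c_0}$ crosses $w_j$.

   The first four crossings follow from (F2).

4. *A spine chain of the row gadget and a regular chain.* If the regular chain has a whole column, use (F1). If it is a chain $B_i$ of the column gadget, its column head crosses the spine by compatibility. The only other possibility is a chain $A_i$ of the row gadget.
   - $A_i$ touches $W_j$, because $a_i$ has offset 0 and crosses $\bar w_j$.
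   - $A_i$ touches $E_j$, because $e_j<c_0\le c_i$.
   - For $i\ge1$, $A_i$ touches $R$, because $r<c_i$.
   - $A_0$ touches $R$ through the external coupler at the cut of $\bar a_0$.

Thus all $N+1$ chains are connected and touch pairwise. ∎

### 4.4 Placing the Gadgets

Table 2 gives compatible gadgets for both topologies. The entries in each cell are listed in order of increasing index. In the Zephyr column, $[x,o]$ denotes the $t$ lines at position $x$ with offset $o$.

**Table 2. Gadget placement.** Barred lines are perpendicular to the direction of their gadget.

| Role | Pegasus row gadget | Pegasus column gadget | Zephyr, both gadgets |
|---|---|---|---|
| $e_1,\dots,e_\gamma$ | 8, 9, 18–21, 30, 31 | 14–17, 26–29 | $[1,1],[2,1]$ |
| $r$ | 32 | 38 | first line of $[3,1]$ |
| $w_1,\dots,w_\gamma$ | 40, 41, 50–53, 62, 63 | 46–49, 58–61 | $[4,0],[5,0]$ |
| $a_0,\dots,a_\gamma$ | 14–17, 26–29, 38 | 10–13, 22–25, 34 | $[1,0],[2,0]$, one line of $[3,0]$ |
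| $b_1,\dots,b_\gamma$ | 42–45, 54–57 | 50–53, 62–65 | $[4,1],[5,1]$ |
| $\bar a_0$; cut | 39; cut 32 | 33; cut 32 | second line of $[3,1]$; cut 3 |
| $\bar a_1,\dots,\bar a_{\gamma/2}$; cut | 70–73; cut 36 | 70–73; cut 40 | $[7,0]$; cut 4 |
| $\bar a_{\gamma/2+1},\dots,\bar a_\gamma$; cut | 78–81; cut 40 | 78–81; cut 44 | $[7,1]$; cut 5 |
| $\bar b_1,\dots,\bar b_\gamma$ | 8, 9, 18–21, 30, 31 | 10–13, 22–25 | $[6,0],[6,1]$ |
| $g$ | 68 | 68 | 7 |

*Proof of Theorem 1.* For Pegasus with $M\ge8$, positions 8 through 83 are interior. The unbarred lines have the required offsets by the table in Section 3.

In the row gadget, the three groups of columns $\bar a_i$ have offsets 8, 0 and 4, which match the cuts 32, 36 and 40. In the column gadget, the three groups of rows $\bar a_i$ have offsets 8, 4 and 8, which match the cuts 32, 40 and 44. Also $68\equiv8\pmod{12}$.

Conditions (G1)–(G3) can be read from Table 2. The unbarred positions of each gadget are disjoint from the barred positions of the other. All spines have position at most $63<68$, so the gadgets are compatible.

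For Zephyr with $m\ge4$, positions 1 through 7 are interior. Each cut has the parity of its line's offset, and (G1)–(G3) can again be read from Table 2. Since $t\ge2$, the barred and unbarred entries are distinct lines, so the same list serves both gadgets. All spines have position at most $5<7$.

Lemma 3 now embeds $K_{N+1}$, which implies $\mathrm{tw}(H)\ge N$. Lemma 1 gives $\mathrm{tw}(H)\le N$, which excludes $K_{N+2}$.

It remains to bound chain length. The proof of Lemma 3 uses the boundary lines and the tails of the lines $\bar a_i$ only at positions up to 65 in Pegasus and up to 5 in Zephyr. Discard the qubits of these pieces that lie entirely beyond that position. Regular chains have at most $2q$ qubits. The longest spine chains are the $W_i$, whose four pieces contain at most
$$q+6+3+(q-5)=2M+2\qquad\text{and}\qquad q+3+1+(q-3)=2m+1$$
qubits on Pegasus and Zephyr, respectively. ∎

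The theorem also bounds the capacity of imperfect processors. Suppose $f$ qubits or couplers are disabled, not counting couplers incident to disabled qubits. Discarding at most one chain per defect leaves a valid clique embedding. The clique capacity of the working graph therefore lies between $N+1-f$ and $N+1$.

## 5. Effective Device Capacity for Dense Random Workloads

A workload with missing edges can exceed the clique limit, because nonadjacent variables can share a line. We now determine how much this gains. Fix $p\in(0,1)$ and write
$$\mu=-\ln(1-p),\qquad \kappa=(2+\sqrt2)\,\frac{\ln N}{\mu}.$$
Limits are taken as $N\to\infty$ along Pegasus, or along Zephyr with $t\ge2$ fixed.

**Theorem 2.** *Fix $\varepsilon\in(0,1)$. With probability tending to one, $G(n,p)$ embeds in $H$ if $n\le N+(1-\varepsilon)\kappa$, and does not embed in $H$ if $n\ge N+(1+\varepsilon)\kappa$.*

A *$k$-staircase* consists of $2k$ distinct vertices $u_1,\dots,u_k,v_1,\dots,v_k$ such that $u_i$ and $v_j$ are nonadjacent whenever $i\le j$. The estimates below adapt the method of Kalinowski, Kamčev and Sudakov [8], who found the constant $2+\sqrt2$ for a closely related pattern in zero forcing. The new step is the link between this pattern and embedding.

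### 5.1 Sharing Lines Between Variables

**Lemma 4.** *Let $k\le q-2$. If $G$ has at most $N-2\gamma+k$ vertices and contains two vertex-disjoint $k$-staircases, then $G$ embeds in $H$.*

*Proof.* For $1\le i\le k+1$, let $I_i=\{\ell i,\dots,\ell(i+1)-1\}$. These windows are interior. In each direction, every window holds at least two lines of offset 0 and at least two of offset $\beta$.

Consider the first staircase. For each $i\le k$, choose a row of offset 0 in $I_i$ and cut it at $\ell(i+1)$. Give $u_i$ the head together with a whole column of offset $\beta$ in $I_i$. Give $v_i$ the tail together with a whole column of offset $\beta$ in $I_{i+1}$. Each window supplies at most two columns, so the columns can be chosen distinct. Each chain is connected by (F3).

Let $j<i$. The head of $u_i$ crosses the columns of $u_j$ and $v_j$. The tail of $v_j$ crosses the column of $v_i$. These crossings realize every edge that the staircase permits.

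Embed the second staircase in the same way with rows and columns exchanged. It uses columns of offset 0 and rows of offset $\beta$, so it shares no line with the first.

There remain $N-2\gamma-3k$ interior rows and as many interior columns. Give each remaining vertex one whole row and one whole column. For any two chains not in the same staircase, one has a whole row and the other a whole column, so they touch. The construction accommodates $4k+(N-2\gamma-3k)=N-2\gamma+k$ vertices. ∎

**Lemma 5.** *Fix $\delta\in(0,1)$. With probability tending to one as $\nu\to\infty$, $G(\nu,p)$ contains a $k$-staircase with $k=\lfloor(1-\delta)(2+\sqrt2)\mu^{-1}\ln\nu\rfloor$.*

*Proof.* Put $\theta=1-1/\sqrt2$, so that $\theta(2+\sqrt2)=1$. We first show that any $j$ vertices of a staircase span at most $j(\theta k+1)$ of its required non-edges.

The count is largest for an initial segment of the $u$'s together with a final segment of the $v$'s. For $j\le k$, it is at most $j^2/4\le\theta kj$. For $j>k$, it is at most
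$$\frac{j^2}{4}-\binom{j-k}{2}\le j\Big(k-\frac j4-\frac{k^2}{2j}\Big)+j\le j(\theta k+1),$$
where the last step uses $j/4+k^2/(2j)\ge k/\sqrt2$.

Let $X$ count the ordered $2k$-tuples that form a staircase. A uniformly random tuple shares exactly $j$ vertices with a fixed tuple with probability at most $\binom{2k}{j}(2k/\nu)^j$. Each required non-edge that they share multiplies their joint probability by $e^{\mu}$. Hence
$$\frac{\mathbb E X^2}{(\mathbb E X)^2}\le\sum_{j=0}^{2k}\binom{2k}{j}\Big(\frac{2k}{\nu}\Big)^{j}e^{\mu j(\theta k+1)}=\Big(1+\frac{2k}{\nu}\,e^{\mu(\theta k+1)}\Big)^{2k}.$$
Since $e^{\mu\theta k}\le\nu^{1-\delta}$, the right side is $\exp\big(O(k^2\nu^{-\delta})\big)$, which tends to one. Therefore $\Pr(X>0)\ge(\mathbb EX)^2/\mathbb EX^2\to1$. ∎

### 5.2 The Matching Limit

*Proof of Theorem 2.* Embeddability passes to subgraphs, so it suffices to treat the extreme value of $n$ in each claim.

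For the first claim, let $n=\lfloor N+(1-\varepsilon)\kappa\rfloor$. Apply Lemma 5 with $\delta=\varepsilon/2$ to two disjoint sets of $\lfloor n/2\rfloor$ vertices. This gives two disjoint $k$-staircases with $k=(1-\varepsilon/2+o(1))\kappa$. For large $N$ we have $k\le q-2$ and $n\le N-2\gamma+k$, so Lemma 4 applies.

For the second claim, let $n=\lceil N+(1+\varepsilon)\kappa\rceil$ and $k=n-N-3$. Suppose that the graph embeds. By Lemma 1, it has a path decomposition with bags of size at most $N+3$. Each vertex occupies an interval of bags. List the vertices as $u_1,u_2,\dots$ by increasing right endpoint, and again as $v_1,v_2,\dots$ by decreasing left endpoint.

If $i+j\le k+1$, the interval of $u_i$ ends strictly before that of $v_j$ begins. Otherwise, the last bag containing $u_i$ would omit at most $i-1$ vertices that end earlier and at most $j-1$ that start later. It would then contain at least $n-k+1=N+4$ vertices, a contradiction.

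Put $s=\lceil k/\sqrt2\,\rceil$. The number of index pairs with $i,j\le s$ and $i+j\le k+1$ is
$$h=s^2-\binom{2s-k}{2}=(\sqrt2-1+o(1))\,k^2 .$$
Each gives a non-edge between two distinct vertices. These non-edges are distinct even if the two lists overlap, because two intervals cannot each end before the other begins.

A union bound over $(u_1,\dots,u_s)$ and $(v_1,\dots,v_s)$ shows that the probability of embeddability is at most $n^{2s}e^{-\mu h}$. We have $2s\ln n=(\sqrt2+o(1))\,k\ln N$. Since $(\sqrt2-1)(2+\sqrt2)=\sqrt2$, we also have $\mu h=(\sqrt2(1+\varepsilon)+o(1))\,k\ln N$. Hence
$$n^{2s}e^{-\mu h}=\exp\big(-(\sqrt2\,\varepsilon+o(1))\,k\ln N\big)\to0 .\qquad∎$$

**Corollary 3.** *Theorem 2 also holds for the uniformly random $d$-regular graph on $n$ vertices when $d/n\to p$ and $dn$ is even.*

*Proof.* The case $n\le N+1$ follows from Theorem 1, so assume $n>N+1$. We use the sandwich theorem [9, Theorem 1.1]. It states that for every $\eta>0$ there is a $C$ with the following property. If $d\ge C\log n$, the random $d$-regular graph can be coupled to contain $G(n,p_*)$ and be contained in $G(n,p^*)$ with probability $1-o(1)$, for some $p_*,p^*\in[(1-\eta)d/n,\,(1+\eta)d/n]$.

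Thus, for any fixed $p_-<p<p_+$ in $(0,1)$, the regular graph can be coupled to lie between $G(n,p_-)$ and $G(n,p_+)$ with probability $1-o(1)$. The ratio $\kappa/\ln N$ is continuous in $p$. Take $p_\pm$ close enough to $p$ and apply Theorem 2 with $\varepsilon/2$. ∎

## 6. Related Work

**QA Hardware and Clique Embedding.** Chains made of a row and a column go back to Choi [10]. Klymko et al. gained one more variable on Chimera by splitting a chain [7]. Boothby, King and Roy developed native clique embeddings with short chains [11], and Lobe et al. used full row–column crosses on defective Chimera graphs [12]. The Pegasus and Zephyr reports adapt this approach and establish the treewidth upper bounds [2], [3]. ChainSplice retains these ingredients and adds the gadget that brings every boundary line into the clique.

**Embedding Algorithms and Benchmarks.** The standard general-purpose embedder is minorminer [13]. Zbinden et al. improved its reach on dense graphs by starting from a clique embedding [4]. A recent evaluation reports $K_{180}$ on ideal $P_{16}$ and $K_{184}$ on ideal $Z_{12}$ for D-Wave's structured embedder [14]. ChainForge [1] and Gómez-Tejedor et al. [15] measure heuristic performance on random workloads. Our results supply optima against which such measurements can be compared.

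**Templates for Dense Workloads.** Goodrich et al. embed workloads in a virtual biclique of whole lines [16]. In an embedding into $K_{N,N}$, at least $n-N$ variables receive no column, and these form an independent set. The independence number of $G(n,p)$ is $(2+o(1))\ln n/\mu$ with high probability [17], so that template cannot exceed $N+(2+o(1))\ln N/\mu$ variables. Serra et al. introduced a template that splits lines between two variables [18]. Lemma 4 staggers such splits and reaches the optimal constant $2+\sqrt2$.

## 7. Discussion and Conclusion

Staggering the qubits of Pegasus and Zephyr costs no clique capacity at commercial sizes. Both topologies hold $N+1$ fully connected variables, exactly as a complete $N\times N$ crossbar does. Dense random workloads exceed this limit by only a logarithmic term. Substantial further gains for these workloads therefore require changes to the hardware or to the problem formulation.

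The exact values concern defect-free graphs. The figure of 177 in [1] was measured on a particular processor with defects, and we do not claim a larger embedding for that device. Our chains have up to 34 qubits on $P_{16}$, compared with 30 for the $K_{182}$ of [2] and 17 for native embeddings. We make no claim about annealing fidelity. Theorem 2 is asymptotic, and it does not provide an efficient way to find the largest staircases.

Some size condition in Theorem 1 is necessary. The fabric of $P_2$ has 40 qubits of degree at most 15, whereas $K_{21}$ would need at least two qubits per chain. The cases $3\le M\le7$ remain open here, as do the exact capacities for bicliques, grids and sparse workloads.
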